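\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\big[#1\big]_T}
\newcommand{\dd}{\mathsf d}
\newcommand{\sa}{\mathsf a}
\newcommand{\NN}{\mathsf N}

\begin{document}

\title[Escape of an atmosphere]{The Boltzmann Equation in a Gravitational Field:\\ Escape of an Atmosphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boltzmann equation around a convex body with a diffusely reflecting surface, in a superharmonic potential such as the Newtonian one. We show that such a field cannot retain a colliding gas, although it may have bounded orbits. If molecules are removed at a finite distance, however large, the mass of every renormalized solution tends to zero at a logarithmic rate. No smallness, symmetry or regularity is assumed. In the whole exterior of the body we obtain algebraic decay, locally in measure and in time average. There we prove complete loss of mass only under an additional entropy condition.
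\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the long time behaviour of the Boltzmann equation with an external force,
\begin{equation}\label{B}
\TT f:=\partial_tf+v\cdot\nabla_xf-\nabla V(x)\cdot\nabla_vf=Q(f,f),\qquad f(0)=f_0,
\end{equation}
for $t\ge0$, $x\in\Omega$, $v\in\R^3$. Here
\[
Q(f,f)=\int_{\R^3}\int_{S^2}B\,(f'f'_*-ff_*)\,d\sigma dv_*,\qquad
v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]
The kernel has the usual form $B(|z|,\sigma\cdot z/|z|)$, $z=v-v_*$, and satisfies
\[
c\min(1,|z|)\le B\le C\jap z,\qquad \jap z^2=1+|z|^2 .
\]
This includes hard spheres.

The domain is $\Omega=\OO\setminus K$. The planet $K\subset\OO$ is a smooth compact convex body, or is empty. The set $\OO$ is either $\R^3$ or a smooth bounded open set, for instance the region beyond which a molecule is lost to the Sun. Let $n$ be the outward normal of $\Omega$, let $\Sigma^K_\pm$ and $\Sigma^\OO_\pm$ be the parts of $\partial K\times\R^3$ and $\partial\OO\times\R^3$ where $\pm v\cdot n>0$, and let $d\lambda=|v\cdot n|\,dS\,dv$. The planet reflects diffusely at temperature one, and the outer boundary absorbs:
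\begin{equation}\label{BC}
f=\frac{e^{-|v|^2/2}}{2\pi}\,J\ \text{ on }\Sigma_-^K,\quad J(t,x)=\int_{v\cdot n>0}f\,v\cdot n\,dv,\qquad f=0\ \text{ on }\Sigma_-^\OO .
\end{equation}
Our main assumption is on the potential $0\le V\in C^3(\R^3)$:
\begin{equation}\label{HV}
\Delta V\le0\ \text{ in }\Omega,\qquad \jap x^2|\nabla V|+\jap x^3\big(|\nabla^2V|+|\nabla^3V|\big)\le C .
\end{equation}
The model case is $V=k(1-1/|x|)$ outside the unit ball $K$, with any $k>0$, suitably extended inside. When $\OO$ is bounded, every smooth gravitational or electrostatic field with no source in $\overline\Omega$ is allowed.

Three simple facts frame the problem. First, the mass $m(t)=\iint f$ changes only through the outer boundary:
\begin{equation}\label{mass}
m(t)+\int_0^tj(s)\,ds=m_0:=\iint f_0,\qquad j=\int_{\Sigma_+^\OO}f\,d\lambda .
\end{equation}
Next, put $E=|v|^2/2+V$ and $\mathcal H=\iint f(\log f+E)$. The $H$-theorem and Jensen's inequality on $\partial K$ give
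\begin{equation}\label{ent}
\mathcal H(t)+\int_0^tD\,ds+\int_0^t\!\int_{\Sigma_+^\OO}f(\log f+E)\,d\lambda\,ds\le\mathcal H(0),
\end{equation}
where $D=\frac14\int B(f'f_*'-ff_*)\log\frac{f'f_*'}{ff_*}\,d\sigma dv_*dvdx$. The barometric distribution $e^{-E}$ is not an admissible equilibrium: it has infinite mass if $\OO=\R^3$, and it violates \eqref{BC} otherwise. Finally, transport alone does not empty the domain. Without collisions, molecules on Kepler ellipses contained in $\Omega$, the \emph{satellite particles}, stay forever.

Since Jeans \cite{Je} it has been accepted that a planet gradually loses its atmosphere. The question is whether \eqref{B} implies this. Satellite particles can be removed only by collisions, and collisions become rare as the gas thins out. They might also cool the remaining gas and bind it more tightly, as happens in atomic traps \cite{LRW}.

We use the usual notion of solution for large data. We assume $m_0>0$ and
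\begin{equation}\label{data}
\iint f_0\,\big(\jap x+|v|^2+|\log f_0|\big)<\infty .
\end{equation}

\begin{defi}\label{def}
A \emph{renormalized solution} is a function $0\le f\in C([0,\infty);L^1(\Omega\times\R^3))$ with $f(0)=f_0$, together with a nonnegative measurable trace, also written $f$, such that the integral in \eqref{data} taken at $f(t)$ is locally bounded in $t$, and:
\begin{enumerate}
\item[(a)] the gain and loss parts of $Q(f,f)/(1+f)$ are locally integrable, and for $\psi\in C^1_c(\overline\Omega\times\R^3)$ and $\beta\in C^1$ with $\beta(0)=0$, $|\beta'(s)|\le C/(1+s)$,
\begin{multline}\label{green}
\iint\beta(f(t))\psi-\iint\beta(f_0)\psi+\int_0^t\!\int_{\partial\Omega\times\R^3}\beta(f)\psi\,v\cdot n\\
=\int_0^t\!\iint\big(\beta(f)\TT\psi+\psi\beta'(f)Q(f,f)\big);
\end{multline}
\item[(b)] \eqref{BC} holds, where on $\Sigma^K_-$ we require only the inequality $\ge$;
\item[(c)] \eqref{mass} and \eqref{ent} hold, and $\iint f(t)\jap x\le\iint f_0\jap x+\int_0^t\iint f|v|$.
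\end{enumerate}
\end{defi}

These are the standard properties of solutions built by the method of DiPerna and Lions \cite{DL}. For walls and force fields see \cite{Ha,AC,M1,M2}, although these papers do not state our exact combination of boundary conditions. Existence is not our subject. The theorems apply to every function satisfying Definition \ref{def}, and in particular to smooth, rapidly decaying solutions.

We write
\[
\av X=\frac1T\int_0^TX(t)\,dt,\qquad m_R(t)=\iint_{|x|<R}f(t).
\]
Unless stated otherwise, constants $C$ depend only on $\Omega$, $V$, $B$ and a bound for \eqref{data}. In the following theorems $a>0$ is an absolute constant.

\begin{theo}\label{T1}
Let $\OO$ be bounded and let $f$ be a renormalized solution.

(1) All the gas escapes, and
\[
m(t)\le\frac{C}{(\log(2+t))^{a}},\qquad t\ge0 .
\]

(2) If $\sup_t\|f(t)\|_{L^p}<\infty$ for some $p\in(1,2]$, then $m(t)=O(t^{-a(p-1)})$.

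(3) Suppose that $\TT\psi=0$ and $\iint\psi\log f_0>-\infty$ for some nonzero $0\le\psi\in C^1_c(\Omega\times\R^3)$. Then $m(t)$ is not $O(t^{-s})$ for any $s>2$.
\end{theo}

\begin{theo}\label{T2}
Let $\OO=\R^3$, let $f$ be a renormalized solution, and let $R>0$.

(1) For $T\ge2$,
\[
\Big[\iint_{|x|<R}\min(f,T^a)\Big]_T\le\frac{C_R}{T^{a}},\qquad
\Big[\int_{\partial K}\min(J,1)\,dS\Big]_T\le\frac{C\log T}{\sqrt T}.
\]

(2) A universal fraction of the gas leaves: $\limsup_{T\to\infty}\av{m_R}\le(1-a)m_0$.

(3) If $\av{\iint_{|x|<R}f\log_+f}=o(\log T)$, then $\av{m_R}\to0$.
\end{theo}

\begin{rem}
The hypothesis of Theorem \ref{T1}(3) says that satellite particles are present. In the model case, if $\Omega$ contains a sphere $\{|x|=r\}$, one may take for $\psi$ a function of $E$ and $|x\wedge v|^2$ supported near the circular orbits of radius $r$. The escape is then never exponential. With $K=\emptyset$, Theorem \ref{T1} is a kinetic form of Earnshaw's theorem \cite{Ea}: a static field in vacuum may hold one particle forever, but it cannot hold a gas.
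\end{rem}

\begin{rem}
Theorem \ref{T1} answers the question when there is an outer boundary. Theorem \ref{T2} is only a partial answer. The entropy in (3) is always $O(\log T)$, but we cannot prove that it is $o(\log T)$. So in the whole exterior we do not exclude that some mass stays near the planet by concentrating on sets of algebraically small measure. We also do not know whether the logarithm in Theorem \ref{T1} is necessary.
\end{rem}

\begin{rem}
Physical treatments of escape usually compute a steady flux, with gas supplied from below \cite{Je,Ch,Gr,VJTE}. Mathematical results on decay to vacuum rely on the dispersion of trajectories, either without force \cite{IS,BGGL} or with a force that keeps them close to straight lines \cite{DYZ}. Large potentials have been treated around a positive Maxwellian \cite{UYZ,Ki}. For large data, the classical convergence results come from compactness and give no rate \cite{D90,Li}, while the rates in \cite{DV,Le} assume a priori bounds on the solution. We know of no earlier proof of escape for the nonlinear equation in the presence of trapped orbits, even for small data.
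\end{rem}

We now describe the method. A smooth solution of $\TT g=0$ in $\R^6$ satisfies
\begin{equation}\label{cross}
\frac d{dt}\iint\nabla_xg\cdot\nabla_vg=-\iint|\nabla_xg|^2+\iint\nabla^2V\,\nabla_vg\cdot\nabla_vg .
\end{equation}
This is the cross term of hypocoercivity \cite{He,Vi}, in which the last integral is normally an error. Our main observation is that, if $g(t,x,\cdot)$ is radial about \emph{any} centre, this integral equals $\frac13\iint\Delta V|\nabla_vg|^2\le0$. Functions of local Maxwellians have this symmetry, whatever their density, velocity and temperature. No equilibrium is needed.

We apply this to a truncation of $f/(1+f)$. The entropy dissipation up to time $T$ is only $O(\log T)$. We deduce that, up to errors which are negative powers of $T$, this function is transported, has no boundary flux, and is radial in $v$. Since it has no regularity, we replace the derivatives in \eqref{cross} by bounded multipliers. The multiplier in $v$ comes from the commutator method of Jabin, Lin and Tadmor \cite{JLT} (see also \cite{AL}), and the resolvent in $x$ is in the spirit of \cite{DMS}. The resulting estimate does not see large values of $f$. As with weak Poincar\'e inequalities \cite{RW} and their kinetic use in \cite{Ca}, we complete it by a bound in a stronger space and optimize a cutoff. Here that bound is the entropy, which grows only when mass is lost. This feedback closes the proof.

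Section \ref{S2} contains the entropy and boundary estimates. Section \ref{S3} gives the rough version of \eqref{cross}, and Section \ref{S4} a stability estimate for Maxwellians. We combine them in Section \ref{S5} and prove Theorems \ref{T1} and \ref{T2} in Section \ref{S6}.

\section{Entropy bounds and approximate transport}\label{S2}

From now on $\beta(s)=s/(1+s)$. Fix a smooth $\chi$ on $[0,\infty)$ with $\mathbf 1_{[0,1]}\le\chi\le\mathbf 1_{[0,2]}$, and set
\[
\zeta_\Lambda=\chi(E/\Lambda^2),\qquad g_\Lambda=\mathbf 1_\Omega\,\zeta_\Lambda\,\beta(f).
\]
Then $\TT\zeta_\Lambda=0$, and $|v|\le2\Lambda$ on the support of $\zeta_\Lambda$. We write $\|\mu\|$ for the total variation of a measure on $\R^6$. This section proves that $g_\Lambda$ almost solves the transport equation in the whole space.

\begin{theo}\label{T21}
There is $\Lambda_0\ge2$ such that, for $\Lambda\ge\Lambda_0$ and $T\ge2$, we have $\TT g_\Lambda=\mu$ in $\mathcal D'((0,T)\times\R^6)$, with
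\[
\av{\|\mu\|}\le C\Lambda^4\frac{\log T}{\sqrt T}.
\]
Moreover $\av{\int_{\partial K}\min(J,1)\,dS}\le CT^{-1/2}\log T$.
\end{theo}

We need two lemmas. Put $\mathcal S(t)=\iint f(\log_+f+E/2)+\int_0^tD$.

\begin{lem}\label{L22}
For all $t\ge0$,
\begin{equation}\label{S}
\mathcal S(t)\le C+4\iint f(t)\log\jap x+2\int_0^t\log(2+s)\,j(s)\,ds .
\end{equation}
Furthermore $\mathcal S(t)\le C\log(2+t)$ and $\iint f(t)\jap x\le C(2+t)^2$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{L22}]
We use the inequality $y\log y+y\phi\ge-e^{-\phi}$ for $y\ge0$. With $\phi=E/2+4\log\jap x\ge0$ it gives
\[
\iint f\log_-f\le\iint f\,(E/2+4\log\jap x)+C .
\]
With $\phi=E+2\log(2+s)$ it gives
\[
\int_{\Sigma_+^\OO}f(\log f+E)\,d\lambda\ge-2\log(2+s)j(s)-C(2+s)^{-2}.
\]
Inserting both in \eqref{ent} proves \eqref{S}.

If $\OO$ is bounded, the other claims follow from $\int_0^\infty j\le m_0$. If $\OO=\R^3$, then $j=0$. Let $e_*(t)=1+\sup_{s\le t}\iint f(s)|v|^2$. By (c), $\iint f\jap x\le C(1+t)\sqrt{e_*}$. Jensen's inequality and \eqref{S} then give
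\[
\sup_{s\le t}\mathcal S(s)\le C\log(2+t)+C\log e_*(t).
\]
Since $e_*\le1+4\sup_{s\le t}\mathcal S(s)$, we get $e_*\le C\log(2+t)$, and the claims follow.
\end{proof}

As is usual in hydrodynamic limits \cite{BGL}, we measure the dissipation with square roots:
\[
q=\sqrt{f'f_*'}-\sqrt{ff_*},\qquad \dd(f)=\int Bq^2\,d\sigma dv_*dv .
\]
The inequality $(y-y')\log(y/y')\ge4(\sqrt y-\sqrt{y'})^2$ and Lemma \ref{L22} give, for $T\ge2$,
\begin{equation}\label{budget}
\Big[\int_\Omega\dd(f)\,dx\Big]_T\le\frac{C\log T}T,\qquad \sup_{t\le T}\iint f\jap v^2\le C\log T .
\end{equation}

\begin{lem}\label{L23}
For $\Lambda\ge1$ and $T\ge2$,
\[
\Big[\iint\zeta_\Lambda\beta'(f)|Q(f,f)|\Big]_T\le C\Lambda^2\frac{\log T}{\sqrt T}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{L23}]
We have $f'f_*'-ff_*=2q\sqrt{ff_*}+q^2$, as well as $\beta'\le1$ and $\beta'(f)\sqrt f\le1$. Hence
\[
\beta'(f)|Q|\le\int B\big(2|q|\sqrt{f_*}+q^2\big)\,d\sigma dv_* .
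\]
Also $\int_{|v|\le2\Lambda}Bf_*\,d\sigma dv_*dvdx\le C\Lambda^4\iint f\jap v$. The Cauchy--Schwarz inequality and \eqref{budget} conclude.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T21}]
We apply \eqref{green} to test functions of the form $\zeta_\Lambda\psi$, with $\psi$ bounded and $\TT\psi\ge0$. If $\OO=\R^3$, this is justified by a cutoff $\chi(|x|/r)$ with $r\to\infty$.

\emph{Step 1. The flux on the planet.} Suppose $K\ne\emptyset$. The altitude $h(x)=\operatorname{dist}(x,K)$ is convex, and smooth on $\overline\Omega$. Choose $C_0$ with $|\nabla V|\le C_0(1+h)^{-2}$, and let $w=v\cdot\nabla h$. Then
\[
\TT h=w,\qquad \TT w=\nabla^2h\,v\cdot v-\nabla V\cdot\nabla h\ge-C_0(1+h)^{-2}.
\]
Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The function
\[
\psi=\Theta\Big(\frac{w_+^2}2-\frac{C_0}{1+h}\Big)
\]
is $C^1$ and satisfies $\TT\psi\ge0$. On $\partial K$ we have $n=-\nabla h$, so $\psi=0$ on $\Sigma_+^K$. On $\Sigma_-^K$, $\psi=1$ when $w\ge w_0:=\sqrt{2C_0+2}$.

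Fix $\Lambda_0\ge2$ so that $\zeta_{\Lambda_0}=1$ for $|v|\le w_0+1$. By \eqref{green} and \eqref{mass},
\[
\int_0^T\!\int_{\Sigma_-^K}\zeta_{\Lambda_0}\psi\beta(f)\,d\lambda\,dt\le m_0+\int_0^T\!\iint\zeta_{\Lambda_0}\beta'(f)|Q| .
\]
For $w\ge w_0$ and $|v|\le w_0+1$, condition (b) gives $\beta(f)\ge c\min(J,1)$. Lemma \ref{L23} now proves the bound on $J$.

\emph{Step 2. The measure $\mu$.} By \eqref{green},
\[
\mu=\mathbf 1_\Omega\zeta_\Lambda\beta'(f)Q\,dxdv-\zeta_\Lambda\beta(f)\,v\cdot n\,dSdv .
\]
Lemma \ref{L23} controls the first term. At a point of $\partial K$,
\[
\int_{v\cdot n>0}\zeta_\Lambda\beta(f)\,v\cdot n\,dv\le\min(J,C\Lambda^4)\le C\Lambda^4\min(J,1).
\]
Together with $\int_0^\infty j\le m_0$ and Step 1, this controls the outgoing part of the second term. Finally, \eqref{green} with the test function $\zeta_\Lambda$ shows that the time average of the incoming part is at most that of the outgoing part, plus $m_0/T$, plus the quantity in Lemma \ref{L23}.
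\end{proof}

\section{$L^2$ framework: a commutator estimate}\label{S3}

This section is linear, and it is the only place where the sign of $\Delta V$ is used. Set $\omega(x)=\jap x^{-3/2}$ and $\|u\|_\omega=\|\omega u\|_{L^2(\R^6)}$.

\begin{theo}\label{T31}
Let $g\in L^\infty(0,T;L^1(\R^6))$ have bounded support in $v$, with $0\le g\le1$ and $\TT g=\mu$. Let $G$ be a real measurable function which vanishes for $x\notin\Omega$, and such that $G(t,x,\cdot)$ is radial about some point for almost every $(t,x)$. Assume
\[
\|g(t)\|_{L^2}+\|G(t)\|_\omega+\|\nabla_vG(t)\|_\omega\le C_1\quad\text{for a.e. }t,
\]
and put
\[
\delta=\frac1T+\av{\|\mu\|}+\av{\|g-G\|_\omega^2}^{1/2}.
\]
Then $\av{\|g\|_\omega^2}\le C\delta^{1/30}$, where $C$ depends only on $V$ and $C_1$.
\end{theo}

We may assume $\delta\le1$. Let $(k,\xi)$ be the Fourier variables of $(x,v)$, and let $\eta,\epsilon\in(0,1]$. Repeated indices are summed in this section. The kernel of $(1-\eta^2\Delta_x)^{-1}$ is $Y(z)=e^{-|z|/\eta}/(4\pi\eta^2|z|)$. It satisfies
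\begin{equation}\label{Y}
-\int z_l\,\partial_jY\,dz=\delta_{jl},\qquad \int|\nabla Y|\,|z|^i\jap z^3\,dz\le C\eta^{i-1}\quad(i=0,1,2).
\end{equation}
Let $b(\xi)=\chi(\epsilon|\xi|)\,\xi/\jap\xi$. Let $A$ and $C_{jl}$ be the Fourier multipliers with symbols
\[
\frac{k\cdot b(\xi)}{1+\eta^2|k|^2}\qquad\text{and}\qquad b_j(\xi)\,\xi_l .
\]
They are real and symmetric. We define
\begin{align*}
\GG&=\iint\frac{|k|^2}{1+\eta^2|k|^2}\,\jap\xi^{-3}|\hat g|^2\,dkd\xi,\\
\FF(u)&=\iint\partial_jY(z)\big(\partial_lV(x-z)-\partial_lV(x)\big)\big(u(x-z),C_{jl}u(x)\big)_{L^2_v}\,dxdz .
\end{align*}

\begin{lem}\label{L32}
We have $\av\GG\le\av{\FF(g)}+C\eta^{-1}\epsilon^{-3/2}\delta+C\epsilon\eta^{-2}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{L32}]
The kernel of $A$ has $L^1$ norm at most $C\|\nabla Y\|_{L^1}\|b\|_{H^2}\le C\eta^{-1}\epsilon^{-3/2}$. Hence
\begin{equation}\label{Ab}
\|Ag\|_{L^\infty}\le C\eta^{-1}\epsilon^{-3/2},\qquad|(Ag,g)|\le C\eta^{-1}.
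\end{equation}
Suppose first that $g$ is smooth in $(x,v)$. Free transport reads $\partial_t\hat g=k\cdot\nabla_\xi\hat g$. The operator $X=\partial_lV\partial_{v_l}$ is skew-symmetric, and $[A,X]=[\partial_jY*_x,\partial_lV]\,C_{jl}$. Therefore
\begin{equation}\label{id}
\frac d{dt}(Ag,g)=-\iint\frac{\nabla b(\xi)k\cdot k}{1+\eta^2|k|^2}|\hat g|^2+\FF(g)+2(Ag,\mu).
\end{equation}
The Jacobian matrix of $\xi/\jap\xi$ is at least $\jap\xi^{-3}I$, so $\nabla b\ge(\jap\xi^{-3}-C\epsilon)I$. The first term on the right is thus at most $-\GG+C\epsilon\eta^{-2}$. Integrating in time and using \eqref{Ab} gives the claim.

In general, apply this to a mollification $g_r$ of $g$ in $(x,v)$. The field $(v,-\nabla V)$ is globally Lipschitz. By Friedrichs' commutator lemma, $\TT g_r$ is the mollification of $\mu$ plus a term tending to $0$ in $L^1((0,T)\times\R^6)$. The bounds \eqref{Ab} hold for $g_r$, and $\GG$ and $\FF$ are bounded quadratic forms on $L^2$. We may therefore let $r\to0$.
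\end{proof}

\begin{lem}\label{L33}
For $L\ge1$ and almost every $t$,
\[
\FF(g)\le C\big(\eta L^{3/2}\GG^{1/2}+\eta+L^{-1}+\epsilon^{-1}\|g-G\|_\omega\big).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{L33}]
By \eqref{HV} and Peetre's inequality,
\begin{align*}
|\nabla V(x-z)-\nabla V(x)|&\le C|z|\jap z^3\omega(x)\omega(x-z),\\
|\nabla V(x-z)-\nabla V(x)+\nabla^2V(x)z|&\le C|z|^2\jap z^3\omega(x)\omega(x-z).
\end{align*}
The first bound, \eqref{Y} and $\|C_{jl}\|_{L^2\to L^2}\le2/\epsilon$ give
\[
|\FF(g)-\FF(G)|\le C\epsilon^{-1}\|g-G\|_\omega .
\]
The second bound, \eqref{Y} and $\|C_{jl}G\|_{L^2_v}\le\|\nabla_vG\|_{L^2_v}$ give
\begin{equation}\label{FG}
\FF(G)\le\int\partial_{jl}V\,(G,C_{jl}G)_{L^2_v}\,dx+C\eta+C\int|z||\nabla Y|\,\|G(\cdot-z)-G\|_\omega\,dz .
\end{equation}
Let $\tilde G$ be the Fourier transform of $G$ in $v$. Its modulus is radial in $\xi$, so
\[
\partial_{jl}V\,(G,C_{jl}G)_{L^2_v}=\frac{\Delta V}3\int b(\xi)\cdot\xi\,|\tilde G|^2\,d\xi\le0 .
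\]

It remains to bound the last term of \eqref{FG}. Let $P_L$ be the projection on $\{|\xi|\le L\}$. Then
\begin{equation}\label{PL}
\|G-P_Lg\|_\omega\le\|G-P_LG\|_\omega+\|g-G\|_\omega\le CL^{-1}+\|g-G\|_\omega .
\end{equation}
Moreover $|e^{ik\cdot z}-1|^2\le C(|z|+\eta)^2|k|^2/(1+\eta^2|k|^2)$, which yields
\[
\|P_Lg(\cdot-z)-P_Lg\|_{L^2}\le C(|z|+\eta)L^{3/2}\GG^{1/2}.
\]
Translation by $z$ multiplies $\|\cdot\|_\omega$ by at most $C\jap z^{3/2}$. Hence
\[
\|G(\cdot-z)-G\|_\omega\le C(|z|+\eta)L^{3/2}\GG^{1/2}+C\jap z^{3/2}\big(L^{-1}+\|g-G\|_\omega\big),
\]
and \eqref{Y} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T31}]
Since $\GG\le C\eta^{-2}$ is finite, the two lemmas and Young's inequality give
\[
\av\GG\le C\big(\eta^{-1}\epsilon^{-3/2}\delta+\epsilon\eta^{-2}+\eta^2L^3+\eta+L^{-1}\big).
\]
Choose $\eta=\delta^{1/6}$, $\epsilon=\eta^{5/2}$ and $L=\eta^{-1/2}$. This gives $\av\GG\le C\delta^{1/12}$.

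Now let $L\ge1$ be arbitrary again. Hardy's inequality in $x$ on the frequencies $|k|\le1$, and $\omega\le1$ on the others, give $\|P_Lg\|^2_\omega\le CL^3\GG$. With \eqref{PL},
\[
\av{\|g\|_\omega^2}\le C\big(L^3\delta^{1/12}+L^{-2}+\delta^2\big).
\]
We conclude with $L=\delta^{-1/60}$.
\end{proof}

\section{Stability of Maxwellians}\label{S4}

Here $f$ depends on $v$ only, and $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$. We show that a small dissipation forces $f$ to be close to a Maxwellian $M=pe^{-|v-c|^2/\tau^2}$. Estimates of this kind go back to \cite{D89}; see also \cite{V03} and the recent preprint \cite{X}. We need one with polynomial constants and with no regularity or pointwise bound on $f$, so we give a proof. It is a weak form of Boltzmann's classical argument with infinitesimal rotations.

\begin{theo}\label{T41}
There is an absolute constant $p_0\ge2$ with the following property. If $\Lambda\ge2$, $f\ge0$ and
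\[
\int f\jap v^2\,dv\le\Lambda,\qquad\int\beta(f)^2\,dv\ge\frac1\Lambda,
\]
then there is a Maxwellian $M$ with $\int M\le\int f$ and
\[
\|\sqrt f-\sqrt M\|^2\le C\Lambda^{p_0}\dd(f)^{1/3}.
\]
\end{theo}

We write $X\preceq X'$ if $X\le C\Lambda^NX'$ with an absolute exponent $N$. Put $\dd=\dd(f)$, $u=\sqrt f$ and $F=u\otimes u$. Let
\[
\Pi F(v,v_*)=\frac1{4\pi}\int_{S^2}F(v',v_*')\,d\sigma .
\]
This is the orthogonal projection of $L^2(\R^6)$ onto the functions invariant under rotations of $z=v-v_*$ at fixed $v+v_*$. Jensen's inequality gives
\begin{equation}\label{wt}
\iint\min(1,|z|)\,(F-\Pi F)^2\le C\dd .
\end{equation}

\begin{lem}\label{L42}
Under the assumptions of Theorem \ref{T41}, $\int_{|v-c|<r}f\preceq\dd+r^2$ for all $c\in\R^3$ and $r>0$. If $\dd\le1$, then $\|F-\Pi F\|\preceq\dd^{1/3}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{L42}]
Let $s<1$ be such that a ball of radius $2s$ has volume $1/(2\Lambda)$. Since $\beta(f)^2\le\min(1,f)$, we have $\int_{|v-c|\ge2s}f\ge1/(2\Lambda)$.

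For $r\ge s$ the first claim is trivial. For $r<s$, let $S=\{|v-c|<r,\ |v_*-c|\ge2s\}$. On $S$ we have $|z|\ge s$. A sphere of diameter at least $s$ has a fraction at most $Cr^2/s^2$ of its area in a ball of radius $r$. Therefore $\Pi\mathbf 1_S\le Cr^2/s^2$. Using \eqref{wt} and $(\Pi F)^2\le\Pi(F^2)$, we get
\begin{align*}
\frac1{2\Lambda}\int_{|v-c|<r}f\le\iint_SF^2&\le2\iint_S(F-\Pi F)^2+2\iint F^2\,\Pi\mathbf 1_S\\
&\le\frac{C\dd}s+\frac{C\Lambda^2r^2}{s^2}.
\end{align*}
This is the first claim. Since $\Pi$ commutes with functions of $|z|$, for $r\le1$ we obtain
\[
\|F-\Pi F\|^2\le\frac{C\dd}r+\iint_{|z|<r}F^2\preceq\frac\dd r+r^2 .
\]
Take $r=\dd^{1/3}$, or let $r\to0$ if $\dd=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T41}]
\emph{Step 1. Choice of the Maxwellian.} Let
\[
\Gamma_{c,\tau}=(\pi\tau^2)^{-3/4}e^{-|v-c|^2/(2\tau^2)} .
\]
These functions have norm one, and tend weakly to zero as $|c|+|\log\tau|\to\infty$. So $(u,\Gamma_{c,\tau})$ attains its maximum $\alpha>0$ at some $(c,\tau)$. We take $M=\alpha^2\Gamma_{c,\tau}^2$. Then $\int M\le\int f$ and $\|u-\sqrt M\|^2\le\Lambda$, so there is nothing to prove if $1\preceq\dd$. In particular we assume $\dd\le1$.

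We have $u\ge\beta(f)^2$ and $\int_{|v|\le2\Lambda}\beta(f)^2\ge1/(2\Lambda)$. Testing with $\Gamma_{0,2\Lambda}$ shows that $1\preceq\alpha$. Next, split $(u,\Gamma_{c,\tau})$ at $|v-c|=r$. Lemma \ref{L42} gives
\[
1\preceq\alpha\preceq\sqrt\dd+r+\tau/r .
\]
With $r=\sqrt\tau$ we find that $1\preceq\dd$ or $1\preceq\tau$, and we may assume the latter. Finally, $|c|\le|v|+|v-c|$ gives $\alpha|c|\le C\sqrt\Lambda(1+\tau)$, so $|c|/\tau\preceq1$.

Replace $u$ by $\tau^{3/2}u(c+\tau\,\cdot)$. This unitary change commutes with $\Pi$. We are reduced to the case where the maximizer is $\Gamma=\Gamma_{0,1}$, with
\[
\|\jap vu\|\preceq1,\qquad1\preceq\alpha,\qquad\varepsilon:=\|F-\Pi F\|\preceq\dd^{1/3}.
\]

\emph{Step 2. Infinitesimal rotations.} Introduce
\[
\sa_j=\frac{v_j+\partial_j}{\sqrt2},\qquad\NN=\sum_j\sa_j^*\sa_j,\qquad\ell_{ij}=v_i\partial_j-v_j\partial_i=\sa_i^*\sa_j-\sa_j^*\sa_i .
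\]
Let $e_i=\sa_i^*\Gamma$ and $H_{ij}=(u,\sa_i^*\sa_j^*\Gamma)$. The derivatives of $(u,\Gamma_{c,\tau})$ in $c$ and $\tau$ vanish at the maximum, which means
\begin{equation}\label{crit}
(u,e_i)=0,\qquad\operatorname{tr}H=0 .
\end{equation}
Let a tilde denote an operator acting on $v_*$. The operator
\begin{align*}
L_{ij}&=z_i(\partial_j-\tilde\partial_j)-z_j(\partial_i-\tilde\partial_i)\\
&=\ell_{ij}+\tilde\ell_{ij}+(\sa_j^*\tilde\sa_i-\sa_i^*\tilde\sa_j)+(\sa_i\tilde\sa_j^*-\sa_j\tilde\sa_i^*)
\end{align*}
generates rotations of $z$, so $\Pi L_{ij}=0$. For a finite combination $\varphi$ of Hermite functions, put $\Psi_j=\sum_iL_{ij}(\varphi\otimes e_i)$ and
\[
\|\varphi\|_*=\|(\NN+1)^{1/2}\varphi\|+\sum_{i,l}\|\ell_{il}\varphi\| .
\]
Then $|(F,\Psi_j)|=|(F-\Pi F,\Psi_j)|\le C\varepsilon\|\varphi\|_*$.

We compute $(F,\Psi_j)$ using \eqref{crit}. The terms $\ell_{ij}$ and $\tilde\ell_{ij}$ contribute nothing, because they leave a combination of the $e_l$ in the second factor. Since $\sa_je_i=\delta_{ij}\Gamma$, the other terms give
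\begin{equation}\label{herm}
\Big|2\alpha\,(u,\sa_j^*\varphi)+\sum_iH_{ij}\,(u,\sa_i\varphi)\Big|\le C\varepsilon\|\varphi\|_* .
\end{equation}
For $\varphi=e_l$ the left side is $3\alpha|H_{jl}|$, so $|H|\preceq\varepsilon$. Returning to \eqref{herm},
\begin{equation}\label{ann}
|(u,\sa_j^*\varphi)|\preceq\varepsilon\|\varphi\|_* .
\end{equation}
The $\ell_{il}$ commute with $\NN$. By spectral truncation, \eqref{ann} extends to all $\varphi$ with $\|\varphi\|_*<\infty$.

\emph{Step 3. Conclusion.} Take $\varphi_j=(\NN+1)^{-1}\sa_ju$. The Hermite expansion gives $\sum_j\sa_j^*\varphi_j=u-\alpha\Gamma$ and $\|(\NN+1)^{1/2}\varphi_j\|\le C\|u\|$. Also
\[
\ell_{il}\varphi_j=(\NN+1)^{-1}\Big(\sa_j\big(\partial_l(v_iu)-\partial_i(v_lu)\big)+\delta_{jl}\sa_iu-\delta_{ij}\sa_lu\Big).
\]
The operators $(\NN+1)^{-1}\sa_j\partial_l$ are bounded on $L^2$, so $\|\varphi_j\|_*\le C\|\jap vu\|\preceq1$. Summing \eqref{ann} over $j$ gives
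\[
\|u-\alpha\Gamma\|^2=(u,u-\alpha\Gamma)\preceq\varepsilon\preceq\dd^{1/3}.\qedhere
\]
\end{proof}

\section{Algebraic decay of the renormalized density}\label{S5}

We now combine the last three sections. The result holds whether or not $\OO$ is bounded. We extend $f$ by zero outside $\Omega$.

\begin{theo}\label{T51}
There is an absolute constant $\kappa>0$ such that every renormalized solution satisfies
\[
\av{\|\beta(f)\|_\omega^2}\le CT^{-\kappa},\qquad T\ge2 .
\]
\end{theo}

The following lemma lets us work without any bound on the local temperature.

\begin{lem}\label{L52}
For a Maxwellian $M$ and $f\ge0$, we have
\[
\int|\nabla_v\beta(M)|^2\,dv\le C\Big(\int M\,dv\Big)^{1/3},\qquad|\beta(f)-\beta(M)|\le|\sqrt f-\sqrt M| .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{L52}]
Let $M=pe^{-|v-c|^2/\tau^2}$. Since $y^2/(1+y)^4\le y^{1/3}$,
\[
\int|\nabla_v\beta(M)|^2\le\frac4{\tau^4}\int|v-c|^2M^{1/3}=C\tau p^{1/3},
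\]
and $\int M=\pi^{3/2}p\tau^3$. The second claim holds because $y\mapsto\beta(y^2)$ is $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T51}]
Put $N=3p_0+3\ge9$ and $\Lambda=T^{1/(N+2)}$. We may assume $\Lambda\ge\Lambda_0$, since $\|\beta(f)\|_\omega^2\le m_0$. Write $\rho=\int f\,dv$ and $e=\int f\jap v^2dv$.

\emph{Step 1. Construction of $G$.} Call $(t,x)$ good if
\[
e\le\Lambda,\qquad\int\beta(f)^2dv\ge\Lambda^{-1},\qquad\dd(f)\le\Lambda^{-N}.
\]
At a good point, Theorem \ref{T41} gives a Maxwellian with $\int M\le2\rho$ and $\|\sqrt f-\sqrt M\|_{L^2_v}^2\le C/\Lambda$. After enlarging $C$, we can take the first such $M$ in a fixed enumeration of the Maxwellians with rational parameters. This makes the choice measurable.

Set $G=\beta(M)$ at good points and $G=0$ elsewhere. Then $\|G\|_\omega^2\le2m_0$. By Lemma \ref{L52} and H\"older's inequality,
\[
\|\nabla_vG\|_\omega^2\le C\int\jap x^{-3}\rho^{1/3}dx\le C .
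\]

\emph{Step 2. The error.} Let $I(t,x)=\int|\beta(f)-G|^2dv$. There are three cases.
\begin{itemize}
\item At good points, and where $\int\beta(f)^2dv<\Lambda^{-1}$, we have $I\le C\min(\rho,\Lambda^{-1})\le C\Lambda^{-1/2}\rho^{1/2}$.
\item Where $e>\Lambda$, we have $I\le\int\min(f,1)\,dv\le Ce^{3/5}\le C\Lambda^{-2/5}e$. Here we split the integral at $|v|=e^{1/5}$.
\item At the remaining points $e\le\Lambda$ and $\dd(f)>\Lambda^{-N}$, so $I\le\Lambda\le\Lambda^{N+1}\dd(f)$.
\end{itemize}
Since $\int\omega^2\rho^{1/2}dx\le C$, the bounds \eqref{budget} give
\[
\av{\|\beta(f)-G\|_\omega^2}\le C\Big(\Lambda^{-1/2}+\Lambda^{-2/5}\log T+\frac{\Lambda^{N+1}\log T}T\Big)\le C\Lambda^{-2/5}\log T .
\]
In addition, for $t\le T$,
\begin{equation}\label{cut}
\|\beta(f)-g_\Lambda\|_{L^2}^2\le\iint_{E\ge\Lambda^2}f\le C\Lambda^{-2}\log T .
\end{equation}

\emph{Step 3. Conclusion.} We apply Theorem \ref{T31} to $g_\Lambda$ and $G$. The constant $C_1$ does not depend on $T$. Since $\Lambda^4T^{-1/2}\le\Lambda^{-1}$, Theorem \ref{T21} and Step 2 give $\delta\le C\Lambda^{-1/5}\log T$. Using \eqref{cut} once more,
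\[
\av{\|\beta(f)\|_\omega^2}\le C\Lambda^{-1/150}\log T .
\]
The theorem follows with $\kappa=1/(200(N+2))$.
\end{proof}

\section{Loss of mass}\label{S6}

Set $\nu=\kappa/8$ and $a=\nu/(8+\nu)$. Both main theorems rest on the following consequence of Theorem \ref{T51}.

\begin{lem}\label{L61}
For $R>0$ and $T\ge2$,
\begin{gather}
\Big[\iint_{|x|<R}\min(f,T^\nu)\Big]_T\le C_RT^{-\nu},\label{low}\\
\av{m_R}\le C_RT^{-\nu}+\frac1{\nu\log T}\Big[\iint_{|x|<R}f\log_+f\Big]_T .\label{high}
\end{gather}
\end{lem}

\begin{proof}[Proof of Lemma \ref{L61}]
Let $\Lambda=T^\nu$, so that $\min(f,\Lambda)\le2\Lambda\beta(f)$. Splitting at $|v|=\Lambda$ and using \eqref{budget}, we get for $t\le T$
\[
\iint_{|x|<R}\min(f,\Lambda)\le C_R\Lambda^{5/2}\|\beta(f)\|_\omega+C\Lambda^{-2}\log T .
\]
By Theorem \ref{T51}, $\av{\|\beta(f)\|_\omega}\le C\Lambda^{-4}$. This proves \eqref{low}. For \eqref{high}, use $f\le\min(f,\Lambda)+f\log_+f/\log\Lambda$.
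\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $R$ with $\OO\subset\{|x|<R\}$. The mass is nonincreasing, so $m(T)\le\av{m_R}$.

(1) Insert \eqref{S} in \eqref{high}, and use $\log(2+T)\le2\log T$ for $T\ge2$. With $A_0=4/\nu$ we obtain
\[
m(T)\log(2+T)\le C+A_0\int_0^T\log(2+s)\,j(s)\,ds .
\]
After enlarging $C$, this holds for all $T\ge0$. Since $j=-m'$, an integration by parts gives
\[
(1+A_0)\,m(T)\log(2+T)\le Z(T):=C+A_0\int_0^T\frac{m(s)}{2+s}\,ds .
\]
Consequently
\[
Z'(T)\le\frac{A_0}{1+A_0}\,\frac{Z(T)}{(2+T)\log(2+T)},
\]
and so $Z(T)\le C(\log(2+T))^{A_0/(1+A_0)}$. It follows that
\[
m(T)\le C(\log(2+T))^{-1/(1+A_0)} .
\]
This proves (1), because $1/(1+A_0)=\nu/(4+\nu)\ge a$.

(2) Combine \eqref{low} with $f\le\min(f,T^\nu)+T^{-\nu(p-1)}f^p$.

(3) Normalize $\iint\psi=1$, and apply \eqref{green} with the renormalization $\log(1+f/\epsilon)$. On the support of $\psi$,
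\[
\frac{Q(f,f)}{\epsilon+f}\ge-C\int f_*\jap{v_*}\,dv_* .
\]
By Jensen's inequality, with constants that now depend on $\psi$,
\[
\log(\epsilon+Cm(t))\ge\iint\psi\log(\epsilon+f(t))\ge\iint\psi\log f_0-C\int_0^t\!\iint f\jap v .
\]
Let $\epsilon\to0$. Since $m(t)\to0$, we find $\int_0^\infty\iint f\jap v=\infty$. On the other hand, Lemma \ref{L22} gives $\iint f\jap v\le C(m(t)\log(2+t))^{1/2}$. This would be integrable in time if $m(t)=O(t^{-s})$ with $s>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (1) is contained in \eqref{low} and Theorem \ref{T21}, and part (3) follows from \eqref{high}.

For (2), let $t\le T$. The mass in $\{|x|\ge R\}$ is $m_0-m_R(t)$. Jensen's inequality on that set and the bound $\iint f\jap x\le C(2+T)^2$ give
\[
\iint f(t)\log\jap x\le C_R+2\big(m_0-m_R(t)\big)\log(2+T).
\]
We insert this in \eqref{S}, where now $j=0$, and then in \eqref{high}. As $T\to\infty$,
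\[
\av{m_R}\le\frac8\nu\Big(m_0-\av{m_R}\Big)+o(1).
\]
Hence $\limsup\av{m_R}\le8m_0/(8+\nu)=(1-a)m_0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} L. Arkeryd, C. Cercignani, A global existence theorem for the initial-boundary value problem for the Boltzmann equation when the boundaries are not isothermal, Arch. Rational Mech. Anal. 125 (1993).
\end{thebibliography}

\end{document}
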